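\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ws}{\mathsf{W}}
\newcommand{\Ns}{\mathsf{N}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
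\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Stratification for the wave equation outside a ball]{Stratification of the energy space for the radial semi-linear wave equation outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the radial focusing wave equation outside a ball of $\R^3$, for every power larger than five. For odd integer powers, Duyckaerts and Yang showed that the data scattering to the stationary solution with $k$ nodes form a manifold of codimension $k+1$. We prove that an explicit map sends this manifold diffeomorphically onto a Hilbert space, and we determine its closure. We show that every forward manifold meets every backward manifold, transversally. We also prove the conjecture that the blow-up set is open, and we connect each stationary solution to every stationary solution of lower energy by a heteroclinic orbit.
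\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
Let $\Omega=\{x\in\R^3:|x|>1\}$ and let $m>2$ be a real number. This article is about the real radial solutions of
\begin{equation}\label{NLW}
\begin{cases}
(\partial_t^2-\Delta)u=|u|^{2m}u,\qquad u_{\restriction\partial\Omega}=0,\\
\vec u(0)=(u,\partial_tu)(0)=(u_0,u_1)\in\HH,
\end{cases}
\end{equation}
where $\HH$ is the radial subspace of $\dot H^1_0(\Omega)\times L^2(\Omega)$. Each solution has a maximal interval of existence $(T_-,T_+)$, on which it conserves the energy
$$E(\vec u)=\int_\Omega\frac12|\nabla u|^2+\frac12(\partial_tu)^2-\frac{|u|^{2m+2}}{2m+2}.$$
The stationary solutions form a set $\QQ=\{0\}\cup\{\pm Q_k\}_{k\ge0}$. Here $Q_k$ has $k$ zeros in $\{r>1\}$, is positive for large $r=|x|$, and its energy increases with $k$. The condition $m>2$ is necessary for nonzero stationary solutions to exist \cite{BM}.

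A solution \emph{scatters to} $Q\in\QQ$ in the future if $T_+=\infty$ and
\begin{equation}\label{scatt}
\lim_{t\to+\infty}\|\vec u(t)-(Q,0)-\vec u_L(t)\|_\HH=0
\end{equation}
for some finite energy solution $u_L$ of the linear wave equation with Dirichlet condition. We write $\MM^+(Q)$ for the set of the corresponding initial data. As in \cite{DY24}, $\Sc^+=\MM^+(0)$, $\MM_k^+=\MM^+(Q_k)$, and $\FF^+=\{T_+<\infty\}$. The superscript $-$ refers to negative times. The state of the art is the following.

\begin{theorem}[Duyckaerts and Yang \cite{DY21,DY24}]\label{T:DY}
Assume that $m$ is an integer. Every solution with $T_+=\infty$ scatters to an element of $\QQ$. The set $\MM_k^+$ is a smooth submanifold of $\HH$ of codimension $k+1$. It lies in the closure of $\FF^+$ and, if $k=0$, in the closure of $\Sc^+$. Near $(Q_k,0)$, the manifolds $\MM_k^+$ and $\MM_k^-$ intersect transversally.
\end{theorem}

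This leaves open how the manifolds fit together. It is conjectured in \cite{DY21,DY24} that $\FF^+$ is open. It is asked in \cite{DY24} whether $\Sc^+$, or $\MM_j^+$ with $j<k$, accumulates on $\MM_k^+$ when $k\ge1$. The possibility of scattering to two different stationary solutions in the two time directions is raised in \cite{DY21}. We answer these three questions, for all real $m>2$. Our proofs do not use Theorem \ref{T:DY}.

It is convenient to treat blow-up as one more final state. We put $\hQ=\QQ\cup\{\infty\}$ and $\MM^\pm(\infty)=\FF^\pm$. By Proposition \ref{P:resolution} below, the sets $\MM^+(Q)$, $Q\in\hQ$, form a partition of $\HH$. Define
$$\ind(0)=\ind(\infty)=0,\qquad\ind(\pm Q_k)=k+1.$$
We write $P\prec Q$ if $\ind P<\ind Q$, and $P\preceq Q$ if $P\prec Q$ or $P=Q$. Throughout the article, \emph{smooth} means of class $C^\ell$ for all integers $\ell<2m+1$, and real analytic when $m$ is an integer. Submanifolds are embedded.

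Our first result describes each center stable manifold by a single chart.

\begin{theorem}[Global chart]\label{T:chart}
Let $Q\in\QQ$. Then $\MM^+(Q)$ is a smooth submanifold of $\HH$ of codimension $\ind Q$, and
$$(u_0,u_1)\longmapsto\big(ru_1-\partial_r(ru_0),\ \partial_ru(\cdot,1)-Q'(1)\big)$$
is a smooth diffeomorphism from $\MM^+(Q)$ onto $L^2(1,\infty)\times L^2(0,\infty)$.
\end{theorem}

No smallness is involved: the outgoing part of the data and the normal derivative on the obstacle can be prescribed freely. In particular, $\Sc^+$ and all the $\MM_k^+$ are contractible. The second result settles the conjecture on $\FF^+$.

\begin{theorem}[Stability of blow-up]\label{T:bound}
The function $T_+:\HH\to(0,\infty]$ is continuous, so that $\FF^+$ is open. Moreover, for each $M>0$ there is $C(M)$ such that
$$T_+=\infty\ \text{ and }\ \|\vec u(0)\|_\HH\le M\quad\Longrightarrow\quad\sup_{t\ge0}\|\vec u(t)\|_\HH\le C(M).$$
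\end{theorem}

Next, each piece of the partition accumulates on the whole of every piece of larger codimension, and on nothing else.

\begin{theorem}[Stratification]\label{T:closure}
For all $Q\in\hQ$,
$$\overline{\MM^+(Q)}=\bigcup_{\widetilde Q\succeq Q}\MM^+(\widetilde Q).$$
\end{theorem}

Thus every point of $\MM_k^+$ is a limit of data scattering to $0$, to $Q_j$ and to $-Q_j$, for each $j<k$. The manifolds $\MM_k^+$, which were expected in \cite{DY21} to be closed, are only locally closed.

The past and the future of a solution turn out to be independent. Let $\MM(P,Q)=\MM^-(P)\cap\MM^+(Q)$.

\begin{theorem}[Both time directions]\label{T:two}
Let $P,Q\in\hQ$. The manifolds $\MM^-(P)$ and $\MM^+(Q)$ intersect, and are transverse at each common point. The submanifold $\MM(P,Q)$ has codimension $\ind P+\ind Q$, and
\begin{equation}\label{closure2}
\overline{\MM(P,Q)}=\bigcup_{\widetilde P\succeq P,\ \widetilde Q\succeq Q}\MM(\widetilde P,\widetilde Q).
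\end{equation}
If $P,Q\in\QQ$, then
$$(u_0,u_1)\longmapsto\partial_ru(\cdot,1)-P'(1)\mathbf 1_{\{t<0\}}-Q'(1)\mathbf 1_{\{t>0\}}$$
is a smooth diffeomorphism from $\MM(P,Q)$ onto $L^2(\R)$.
\end{theorem}

Data in $\MM^\pm(Q)$ have energy at least $E(Q,0)$ when $Q\in\QQ$, so the partitions are locally finite. The preceding theorems therefore give:

\begin{corollary}\label{C:main}
The open set $\Sc^+\cup\FF^+$ is dense, and
$$\overline{\Sc^+}=\HH\setminus\FF^+,\qquad\partial\Sc^+=\partial\FF^+=\bigcup_{k\ge0}\pm\MM_k^+.$$
The hypersurfaces $\pm\MM_0^+$ make up a dense, relatively open part of this threshold. Every small enough neighborhood of $(Q_k,0)$ meets exactly $(2k+3)^2$ of the sets $\MM(P,Q)$.
\end{corollary}

The statement on $\pm\MM_0^+$ is a global form of the conjecture of Bizo\'n and Maliborski \cite{BM} that the ground state governs the generic threshold for blow-up. For $k=0$, the last statement is a nine-set theorem in the sense of \cite{NS}.

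Theorem \ref{T:closure} rests on the existence of connections that receive no radiation from the past.

\begin{theorem}[Heteroclinic orbits]\label{T:hetero}
Let $P,Q$ be distinct elements of $\QQ$. There is a solution on $\R$ that scatters to $Q$ in the future and satisfies
$$\lim_{t\to-\infty}\|\vec u(t)-(P,0)\|_\HH=0$$
if and only if $Q\prec P$.
\end{theorem}

The proof of Theorem \ref{T:hetero} is topological and does not count the connections. We do not know, for instance, whether the one from $Q_k$ to $Q_{k-1}$ is unique up to time translation for every $k$. We do not study the blow-up profile either.

\subsection{Related works}
The dynamics slightly above the ground state energy were classified by Nakanishi and Schlag \cite{NS} for the Klein--Gordon equation. See \cite{KNS} for the center stable manifold of the ground state of the critical wave equation, and \cite{DM} for threshold orbits leaving it. Global center stable manifolds of excited states were constructed by Jia, Liu, Schlag and Xu \cite{JLSX1,JLSX2} for a defocusing equation with a potential, and shown there to be path connected. The construction in \cite{DY24} follows their approach.

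Theorem \ref{T:chart} comes from a different observation: \emph{if $r$ is taken as the evolution variable, the radial equation is defocusing}. It can thus be solved globally from the obstacle, for large data, and in this direction there is no unstable mode. Exchanging time and space is a classical device in one-dimensional control theory \cite{Ci,Zu}.

Several other ingredients are borrowed. Theorem \ref{T:bound} uses the concavity method of Levine \cite{Le}, in the spirit of the uniform bounds of Cazenave \cite{Ca} and of the localized arguments of \cite{DKM,DY21}. In one space dimension, the continuity of the blow-up time at a non-characteristic point is proved in \cite{MZ}. The decay of the energy along outgoing cones and the phase plane analysis of Section \ref{S:prelim} appear in \cite{BM}. Lemma \ref{L:rigid} is a simple relative of the rigidity theorems of \cite{DKM,DY21}, and Proposition \ref{P:noreturn} of the no-return results of \cite{JLSX2,DY24}. The comparison argument of Lemma \ref{L:blowup} is adapted from \cite{DY24}.

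For scalar parabolic equations, connecting orbits are usually found with the help of the zero number \cite{BF}, a tool that we do not have here. Topological arguments on the boundary of the basin of $0$ are used for superlinear parabolic problems in \cite{ABKQ}.

\subsection{Outline of the article}
Section \ref{S:prelim} contains the reduction to the half-line and the study of the stationary solutions. Theorem \ref{T:bound} is proved in Section \ref{S:bound}. In Section \ref{S:compact} we show that the flow is gradient-like for the weak topology. Theorem \ref{T:chart} is proved in Section \ref{S:chart}, and Theorem \ref{T:hetero} in Section \ref{S:hetero}. Section \ref{S:instab} is devoted to Theorems \ref{T:closure} and \ref{T:two}. The latter relies on a global Goursat problem, which is solved in Appendix \ref{A:Goursat}.

\section{Stationary solutions and linearized operators}\label{S:prelim}

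We first rewrite \eqref{NLW} in one space dimension. We then recall the facts that we need on stationary solutions. For integer $m$ they are in \cite{BM,DY21,DY24}; we give a short proof valid for real $m$.

\subsection{The equation on the half-line}
The function $\psi=ru$ solves
\begin{equation}\label{eq}
\psi_{tt}-\psi_{rr}=f(\psi):=r^{-2m}|\psi|^{2m}\psi,\quad r>1,\qquad\psi(t,1)=0.
\end{equation}
From now on we identify $u$ with $\psi$ and $Q\in\QQ$ with $q=rQ$, and we drop the factor $4\pi$ from all integrals. Then $\HH=X\times L^2(1,\infty)$, where
$$X=\{w:\ w(1)=0,\ w'\in L^2(1,\infty)\},\qquad|w(r)|\le\sqrt{r-1}\,\|w\|_X,$$
and
$$E=\frac12\|\vec\psi\|_\HH^2-\int_1^\infty F(\psi)\,dr,\qquad F(\psi)=\frac{r^{-2m}|\psi|^{2m+2}}{2m+2}.$$
We write $E(q)$ for $E(q,0)$, and $f'$ for $\partial_\psi f$. If $|\psi|,|\tilde\psi|\le A\sqrt r$, then
\begin{equation}\label{point}
|f(\psi)|\lesssim_Ar^{\frac12-m},\qquad F(\psi)\lesssim_Ar^{1-m},\qquad|f(\psi)-f(\tilde\psi)|\lesssim_Ar^{-m}|\psi-\tilde\psi|.
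\end{equation}
Since $m>2$, we have $r^{1-m}\in L^1(1,\infty)$ and $r^{\frac32-m}\in L^2(1,\infty)$.

By \eqref{point}, $f:X\to L^2$ is Lipschitz on bounded sets. The energy method gives a locally Lipschitz flow $\theta_t$, with finite speed of propagation and a time of existence bounded from below in terms of the norm of the data. We let $\GG^\pm=\HH\setminus\FF^\pm$. Initial data are denoted by $d$, $d_n$, and the corresponding solutions by $\psi$, $\psi_n$.

\begin{lemma}\label{L:weak}
Let $I\ni0$ be a compact interval. Assume that $\vec\psi_n$ is bounded in $C^0(I,\HH)$ and $d_n\wto d$. Then $\psi$ is defined on $I$, and $\psi_n\to\psi$ locally uniformly on $I\times[1,\infty)$. If $t_n\to t$ in $I$, then $\vec\psi_n(t_n)\wto\vec\psi(t)$ and $\int F(\psi_n(t_n))\to\int F(\psi(t))$.
\end{lemma}

\begin{proof}
The $\psi_n$ are locally bounded in $C^{1/2}$. Apply Ascoli's theorem, and pass to the limit in Duhamel's formula by \eqref{point} and dominated convergence.
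\end{proof}

If $\phi_{tt}-\phi_{rr}=N$ and $\phi(t,1)=0$, we use the incoming and outgoing components $a=\phi_t+\phi_r$ and $b=\phi_t-\phi_r$. They satisfy $(\partial_t-\partial_r)a=(\partial_t+\partial_r)b=N$, and $a+b=0$ at $r=1$. In particular
\begin{equation}\label{charA}
a(t,r)=a(0,r+t)+\int_r^{r+t}N(t+r-\rho,\rho)\,d\rho,\qquad t\ge0.
\end{equation}
With $r=1$, this formula defines the trace $\phi_r(\cdot,1)=a(\cdot,1)$ in $L^2_{\rm loc}$. For solutions of \eqref{eq}, the trace in $L^2(0,T)$ is a locally Lipschitz function of the data.

\subsection{Stationary solutions}
For $q\in\QQ$, let $V=f'(q)\ge0$ and $L=-\partial_r^2-V$, with Dirichlet condition at $r=1$.

\begin{lemma}\label{L:stat}
The stationary solutions in $X$ are $0$ and $\pm q_k$, $k\ge0$. The function $q_k$ has exactly $k$ zeros in $(1,\infty)$ and a positive limit at infinity, and $|q_k'|\lesssim r^{1-2m}$. The energies satisfy $0<E(q_0)<E(q_1)<\dots\to\infty$. For $q\in\QQ$, the operator $L$ has exactly $\ind q$ negative eigenvalues, and the nonzero solutions of $L\phi=0$, $\phi(1)=0$ are unbounded.
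\end{lemma}

\begin{proof}
\emph{Step 1. Classification.} If $q\in X$ is stationary, then $q'(r)=\int_r^\infty f(q)$. By \eqref{point}, a bound $|q|\lesssim r^\sigma$ with $0<\sigma\le\frac12$ improves to $|q|\lesssim r^{\max(0,\sigma-(m-2)/2)}$. Hence $q$ is bounded, $|q'|\lesssim r^{1-2m}$, and
$$q(r)=\ell-\int_r^\infty(\rho-r)f(q)\,d\rho$$
for some $\ell\in\R$. For each $\ell$, this equation has a unique bounded solution near infinity. Call $Z$ the one with $\ell=1$, and let $\kappa=1-\frac1m\in(\frac12,1)$. The other nonzero solutions are $\pm\lambda^{-\kappa}Z(\lambda r)$, $\lambda>0$.

Write $Z=r^\kappa y(\log r)$. Then
$$y''+(2\kappa-1)y'-\kappa(1-\kappa)y+|y|^{2m}y=0.$$
The function $H=\frac12y'^2-\frac12\kappa(1-\kappa)y^2+\frac{|y|^{2m+2}}{2m+2}$ satisfies $H'=-(2\kappa-1)y'^2$ and $H(+\infty)=0$. So $y$ is defined on $\R$, and $H$ is positive and decreasing. It follows that the zeros of $y$ are simple, and that $yy''<0$ wherever $y'=0$.

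If $y$ had no zero near $-\infty$, it would be monotone there. A finite limit would be an equilibrium, where $H\le0$, and an infinite limit is excluded by Sturm's comparison theorem. Thus $Z$ has zeros $r_0>r_1>\dots\to0$, and we set $q_k(r)=r_k^{-\kappa}Z(r_kr)$. The claim on the energies follows from
$$E(q_k)=\frac{m}{2m+2}\int_1^\infty q_k'^2=\frac m{2m+2}\,r_k^{1-2\kappa}\int_{r_k}^\infty Z'^2.$$

\emph{Step 2. Spectrum.} The case $q=0$ is clear. For $q=\pm q_k$, the function
$$\Lambda=rq_k'-\kappa q_k=r^\kappa y'(\log(r_kr))$$
solves $L\Lambda=0$. It does not vanish at $r=1$ and has a finite nonzero limit at infinity. By Step 1, it has exactly one zero in each of the $k+1$ nodal intervals of $q_k$.

Let $L\phi=0$, $\phi(1)=0$, $\phi'(1)=1$. Then $(\phi/\Lambda)'=c/\Lambda^2$ with $c\ne0$. Therefore $\phi$ is unbounded. It has no zero between $1$ and the first zero of $\Lambda$, and exactly one in each of the other $k+1$ nodal intervals of $\Lambda$. By Sturm's oscillation theorem, $L$ has $k+1$ negative eigenvalues.
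\end{proof}

\section{A priori bounds}\label{S:bound}

In this section we prove Theorem \ref{T:bound}. A convexity argument gives a bound that is integrated in time. It becomes a pointwise bound because the equation is one-dimensional.

\subsection{Local bounds}
For $d=(\psi_0,\psi_1)$ and $R\ge2$, let
$$\eps_R^2=\frac{\psi_0(R)^2}{R-1}+\int_R^\infty(\psi_0'^2+\psi_1^2)\,dr.$$
Then $\eps_R\le\|d\|_\HH$, and $\eps_R\to0$ as $R\to\infty$, since $\psi_0(r)=o(\sqrt r)$.

\begin{lemma}\label{L:ext}
If $\|d\|_\HH\le M$, $R\ge R_0(M)$ and $0\le t<T_+$, then
$$\sup_{r\ge R+t}\frac{\psi(t,r)^2}{r}+\int_{R+t}^\infty\big(\psi_t^2+\psi_r^2+F(\psi)\big)(t,r)\,dr\lesssim\eps_R^2.$$
\end{lemma}

\begin{proof}
Replace the data on $[1,R]$ by $\big(\frac{r-1}{R-1}\psi_0(R),0\big)$, so that their norm becomes $\eps_R$. Replace $f$ by $\mathbf 1_{\{r\ge R+t\}}f$. Since
$$\|\mathbf 1_{\{r\ge R+t\}}f(\phi)\|_{L^1_tL^2_r}\lesssim R^{2-m}\sup_t\|\phi(t)\|_X^{2m+1},$$
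the new problem has a global solution of norm at most $2\eps_R$ when $R^{2-m}M^{2m}$ is small. This solution agrees with $\psi$ for $r\ge R+t$.
\end{proof}

\begin{lemma}\label{L:virial}
{\rm(a)} If $\|d\|_\HH\le M$ and $0<T'<T<T_+$, then
$$\sup_{0\le t\le T'}\|\vec\psi(t)\|_\HH\le C(M,T,T').$$
{\rm(b)} If $T_+=\infty$, then $E\ge0$ and $\liminf_{t\to\infty}\|\vec\psi(t)\|_\HH^2\le C_0E$, where $C_0$ depends only on $m$.
\end{lemma}

\begin{proof}
\emph{Step 1. Integrated bound.} Let $R\ge R_0(M)$ and $\chi(r)=\chi_0(r/(R+T))$. Here $\chi_0$ is $C^\infty$, takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $y(t)=\int\chi\psi^2\,dr$ we have
$$y''=2\int\chi\big(\psi_t^2-\psi_r^2+(2m+2)F(\psi)\big)+\int\chi''\psi^2.$$
By Lemma \ref{L:ext} and the conservation of energy, on $[0,T]$,
\begin{equation}\label{virial}
y''\ge2(m+2)\|\psi_t\|_{L^2}^2+2m\|\psi_r\|_{L^2}^2-B,\qquad B=4(m+1)\max(E,0)+C\eps_R^2.
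\end{equation}
Let $z=\sqrt y$. Where $z>0$ we have $|z'|\le\|\psi_t\|_{L^2}$, and hence $zz''\ge(m+1)z'^2-B/2$.

Suppose that $z(t_1)>0$ and $z'(t_1)>\sqrt B$. Then $z'$ increases on $[t_1,T]$, and there $zz''\ge2z'^2$, that is, $(z/z')'\le-1$. This forces $T-t_1\le z(t_1)/z'(t_1)$. We have shown that
$$z'\le\sqrt B+\frac z{T-t}\qquad\text{if }z>0,\ t<T.$$
Integrating, $(T-t)z(t)\le T(z(0)+\sqrt B\,T)$. This bounds $y'=2zz'$ from above, and integrating \eqref{virial} we obtain
\begin{equation}\label{average}
\int_0^{T'}\|\vec\psi\|_\HH^2\,dt\lesssim BT+|y'(0)|+\frac{T^2\big(y(0)+BT^2\big)}{(T-T')^3}.
\end{equation}

\emph{Step 2. Proof of} (a). Take $R=R_0(M)$. By \eqref{average} and the Dirichlet condition, $\psi$ is bounded in $H^1((0,T')\times(1,R+T))$. By the two-dimensional Sobolev inequality, it is bounded in $L^{4m+2}$ of this rectangle. Together with Lemma \ref{L:ext}, this bounds $f(\psi)$ in $L^1((0,T'),L^2)$. The linear energy estimate gives (a).

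\emph{Step 3. Proof of} (b). Take $T=R$, $T'=R/2$, and let $R\to\infty$. Then $\eps_R\to0$, $y(0)=o(R^2)$ and $y'(0)=o(R)$. Dividing \eqref{average} by $R$, we get $\liminf\|\vec\psi(t)\|_\HH^2\le C_0\max(E,0)$. If $E\le0$, this lower limit is zero, and so $E=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:bound}}
The function $T_+$ is lower semicontinuous by the local theory. If $d_n\wto d$ and $T_+(d_n)>T$ for all $n$, then $T_+(d)\ge T$ by Lemmas \ref{L:virial}(a) and \ref{L:weak}. Thus $T_+$ is continuous, and $\GG^+$ is weakly sequentially closed.

Fix $M$, put $A=C_0M^2/2+1$, and consider
$$\GG_M=\big\{d\in\GG^+:\ E(d)\le M^2/2,\ \|d\|_\HH^2\le M^2+A\big\}.$$
This set contains the data in the statement. It is weakly compact, because $\int F$ is weakly continuous on bounded sets.

Let $d\in\GG_M$. By Lemma \ref{L:virial}(b), there is $t\ge1$ with $2\int F(\psi(t))<A$. By Lemmas \ref{L:virial}(a) and \ref{L:weak}, this inequality persists, with the same $t$, in a weak neighborhood of $d$ in $\GG_M$. By conservation of energy, it implies $\vec\psi(t)\in\GG_M$. By compactness, there is therefore $T(M)$ such that every orbit starting in $\GG_M$ returns to $\GG_M$ at some time in $[1,T(M)]$. Lemma \ref{L:virial}(a) bounds the orbit between two returns. \qed

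\section{Compactness and no-return property}\label{S:compact}

We show here that the energy not yet radiated is a Lyapunov function, continuous for the weak topology. Scattering to a stationary solution and a no-return property follow.

\subsection{The Lyapunov function}
Let $d\in\GG^+$. By Theorem \ref{T:bound} and \eqref{point}, the function
$$\beta(t,r)=\int_r^\infty f(\psi)(t+\rho-r,\rho)\,d\rho$$
is $O(r^{\frac32-m})$, uniformly in $t\ge0$. Since $(\partial_t+\partial_r)(b+\beta)=0$, we can write
\begin{equation}\label{radiation}
b(t,r)+\beta(t,r)=G(t+1-r).
\end{equation}
The left-hand side is bounded in $L^2_r$, so $G\in L^2(\R)$. Define
\begin{equation}\label{Lyap}
\begin{split}
\EE(d)&=E(d)-\tfrac14\|b(0)+\beta(0)\|_{L^2}^2\\
&=\tfrac14\|a(0)\|_{L^2}^2-\tfrac12\langle b(0),\beta(0)\rangle-\tfrac14\|\beta(0)\|_{L^2}^2-\int F(\psi(0)).
\end{split}
\end{equation}
Then
\begin{equation}\label{decay}
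\EE(\theta_td)=E(d)-\frac14\int_{-\infty}^tG^2
\end{equation}
is nonincreasing in $t$. For a stationary solution, $G=0$ and $\EE=E$.

If $d\in\GG^+\cap\GG^-$, these formulas hold for all $t\in\R$. We then say that $\psi$ is \emph{outgoing} if, for all $t\in\R$,
\begin{equation}\label{outgoing}
a(t,r)=\int_r^\infty f(\psi)(t+r-\rho,\rho)\,d\rho.
\end{equation}

\begin{lemma}\label{L:rigid}
If $\psi$ is outgoing and $\EE(\theta_td)$ is constant on $\R$, then $\psi$ is stationary.
\end{lemma}

\begin{proof}
We have $G=0$, so that
$$2\psi_t(t,r)=\int_r^\infty\big(f(\psi)(t-(\rho-r),\rho)-f(\psi)(t+(\rho-r),\rho)\big)\,d\rho.$$
Hence $\nu(r)=\sup_t|\psi_t(t,r)|$ is bounded. By \eqref{point}, $\nu(r)\lesssim\int_r^\infty\rho^{1-m}\nu(\rho)\,d\rho$, and Gronwall's lemma gives $\nu=0$.
\end{proof}

\subsection{Limit sets}\label{SS:limit}
Let $\KK\subset\GG^+$ be compact for the norm of $\HH$. Let $\YY$ be the weak closure of $\bigcup_{t\ge0}\theta_t\KK$. We always give $\YY$ the weak topology. By Theorem \ref{T:bound}, $\YY$ is bounded, so this topology is induced by a weaker norm, whose distance we denote by $\dist$.

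Thus $\YY$ is a compact metric space. It is contained in $\GG^+$, and $E\le\max_\KK E$ on $\YY$. By Lemma \ref{L:weak}, $\theta_t$ is a continuous semiflow on $\YY$. We let
$$\At=\bigcap_{t\ge0}\theta_t\YY.$$
This is the set of the weak limits of $\theta_{t_n}d_n$, with $d_n\in\KK$ and $t_n\to\infty$.

\begin{lemma}\label{L:compact}
The function $\EE$ is continuous on $\YY$. The solutions with data in $\At$ are defined on $\R$, are outgoing, and remain in $\At$.
\end{lemma}

\begin{proof}
Let $\theta_{t_n}d_n\wto d_*$ with $d_n\in\KK$. We claim that $a_n(t_n)\to a_*(0)$ strongly in $L^2$. Arguing on subsequences, we may assume that $d_n$ converges in $\HH$ and that $t_n$ has a limit in $[0,\infty]$. If this limit is finite, the claim is clear.

If $t_n\to\infty$, Lemma \ref{L:weak} shows that $\psi_*$ is defined on $\R$ and that $\theta_{t_n+t}d_n\wto\theta_td_*$ for all $t\in\R$. Write \eqref{charA} for $\psi_n$ at time $t_n+t$. The first term tends to $0$ in $L^2$, because $\KK$ is compact. The second one is $O(r^{\frac32-m})$ and converges pointwise to the right-hand side of \eqref{outgoing} for $\psi_*$. This proves the claim and the assertions on $\At$.

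By a diagonal argument, $d\mapsto a(0)$ is continuous from $\YY$ to $L^2$. So is $d\mapsto\beta(0)$, by dominated convergence. The continuity of $\EE$ follows from the second line of \eqref{Lyap}.
\end{proof}

\begin{proposition}\label{P:resolution}
Every $d\in\GG^+$ belongs to $\MM^+(q)$ for a unique $q\in\QQ$. One has $\theta_td\wto(q,0)$ as $t\to\infty$, and $E(d)=E(q)+\frac14\|G\|_{L^2}^2$.
\end{proposition}

\begin{proof}
Take $\KK=\{d\}$. Then $\At$ is the $\omega$-limit set of $d$. It is connected, and $\EE$ is constant on it. By Lemmas \ref{L:rigid} and \ref{L:stat}, it consists of a single stationary state $(q,0)$. The energy identity follows from \eqref{decay}.

By dominated convergence in \eqref{charA} and in the definition of $\beta$, both $a(t)$ and $\beta(t)$ tend to $q'$ in $L^2$. In view of \eqref{radiation}, \eqref{scatt} holds with the free wave whose components are $b_L=G(t+1-r)$ and $a_L=-G(t+r-1)$. Free waves tend weakly to $0$, so $q$ is unique.
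\end{proof}

\begin{proposition}[No return]\label{P:noreturn}
Let $d_n\wto d$ in $\YY$, with $d_n\in\MM^+(p_n)$ and $d\in\MM^+(q)$. Then $p_n\preceq q$ for large $n$. If $p_n=q$ for all $n$, then for each $\eta>0$ there is $T$ such that, for large $n$,
\begin{equation}\label{stay}
\forall t\ge T,\qquad\dist\big(\theta_td_n,(q,0)\big)<\eta.
\end{equation}
\end{proposition}

\begin{proof}
For all $\tau\geq0$, $E(p_n)\le\EE(\theta_\tau d_n)\to\EE(\theta_\tau d)$, and $\EE(\theta_\tau d)\to E(q)$ as $\tau\to\infty$. The stationary energies are discrete, so $E(p_n)\le E(q)$ for large $n$. It remains to prove \eqref{stay} when $E(p_n)=E(q)$ for all $n$; for small $\eta$, this also gives $p_n=q$.

We may assume that no other stationary state of $\YY$ is at distance at most $\eta$ from $(q,0)$. Choose $T$ such that $\dist(\theta_td,(q,0))<\eta/2$ for $t\ge T$. Suppose that \eqref{stay} fails along a subsequence, and let $t_n>T$ be the first time at which the distance equals $\eta$. Then $t_n\to\infty$, and we may assume $\theta_{t_n}d_n\wto d_*\in\At$. For fixed $t\in\R$, $\tau\geq0$ and large $n$,
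$$E(q)\le\EE(\theta_{t_n+t}d_n)\le\EE(\theta_\tau d_n).$$
Hence $\EE(\theta_td_*)=E(q)$ for all $t$. By Lemma \ref{L:rigid}, $d_*$ is a stationary state at distance $\eta$ from $(q,0)$, a contradiction.
\end{proof}

\section{Global parametrization of the center stable manifolds}\label{S:chart}

In this section we fix $q\in\QQ$ and prove Theorem \ref{T:chart}. We first construct the inverse of the chart by solving the equation in the direction of $r$. We then prove a decay estimate, which shows that this inverse is an embedding with image $\MM^+(q)$.

\subsection{The evolution in the radial direction}
Let $\Ws$ be the space of continuous functions $\phi$ on $[0,\infty)\times[1,\infty)$ such that $\phi(\cdot,1)=0$ and $r\mapsto(\phi_t,\phi_r)(\cdot,r)$ is continuous and bounded with values in $L^2(0,\infty)^2$. We use the norms
$$\|\phi\|_\Ws=\sup_{r\ge1}\|(\phi_t,\phi_r)(\cdot,r)\|_{L^2_t},\qquad\|N\|_\Ns=\int_1^\infty\|N(\cdot,r)\|_{L^2_t}\,dr.$$
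For $\phi\in\Ws$,
\begin{equation}\label{Wbounds}
\|\phi(\cdot,r)\|_{L^2_t}\le r\|\phi\|_\Ws,\qquad|\phi(t,r)|\le\sqrt{2r}\,\|\phi\|_\Ws,\qquad\lim_{t\to\infty}\phi(t,r)=0.
\end{equation}

Let $b_0\in L^2(1,\infty)$, $g\in L^2(0,\infty)$ and $N\in\Ns$. The problem
$$\phi_{tt}-\phi_{rr}=N,\qquad\phi(\cdot,1)=0,\qquad\phi_r(\cdot,1)=g,\qquad(\phi_t-\phi_r)(0,\cdot)=b_0$$
has a unique solution $\phi=\Ss(b_0,g,N)$. It is given by $\phi=\frac12\int_1^r(a-b)$, where
\begin{equation}\label{side}
\begin{aligned}
a(t,r)&=g(t+r-1)-\int_1^rN(t+r-\rho,\rho)\,d\rho,\\
b(t,r)&=\tilde b(t+1-r)+\int_1^rN(t-r+\rho,\rho)\,d\rho.
\end{aligned}
\end{equation}
Here $N$ is extended by $0$ to $t<0$, $\tilde b(s)=-g(s)$ for $s>0$, and $\tilde b(s)=b_0(1-s)$ for $s<0$. By Minkowski's inequality, $\vec\phi\in C^0([0,\infty),\HH)$ and
\begin{equation}\label{sidelin}
\|\phi\|_\Ws+\sup_{t\ge0}\|\vec\phi(t)\|_\HH\lesssim\|b_0\|_{L^2}+\|g\|_{L^2}+\|N\|_\Ns.
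\end{equation}
The same bound holds with $r$ restricted to $[1,R]$ on both sides.

Consider a potential with $|U|\le Ar^{-m}$. By \eqref{Wbounds}, $\|U\phi(\cdot,r)\|_{L^2_t}$ is at most $Ar^{1-m}$ times the $\Ws$ norm of $\phi$ on $[1,r]$. As $r^{1-m}$ is integrable, Picard iteration in $r$ shows that
\begin{equation}\label{Volterra}
\phi\mapsto\phi-\Ss(0,0,U\phi)\ \text{ is invertible on }\Ws,\text{ with inverse of norm}\le C(A).
\end{equation}

\begin{proposition}\label{P:side}
For all $(b_0,g)\in L^2(1,\infty)\times L^2(0,\infty)$, the equation
\begin{equation}\label{sideNL}
h=\Ss\big(b_0,g,f(q+h)-f(q)\big)
\end{equation}
has a unique solution $h\in\Ws$, which depends smoothly on $(b_0,g)$. The map $\Theta(b_0,g)=(q,0)+\vec h(0)$ is smooth and injective, and takes values in $\MM^+(q)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Existence.} By \eqref{point}, \eqref{Wbounds} and \eqref{sidelin}, \eqref{sideNL} is a Volterra equation in $r$ with a locally Lipschitz nonlinearity. It has a unique local solution, which continues as long as its $\Ws$ norm stays bounded. Let
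$$\Phi(q,h)=\frac{|q+h|^{2m+2}-|q|^{2m+2}}{2m+2}-|q|^{2m}qh,$$
which is nonnegative by convexity, and let
$$I(r)=\int_0^\infty\Big(\frac12h_t^2+\frac12h_r^2+r^{-2m}\Phi(q,h)\Big)\,dt.$$
Multiplying the equation by $h_r$, we get
$$I'(r)=-(h_th_r)(0,r)+r^{-2m}\int_0^\infty\Big(-\frac{2m}r\Phi+q'\,\partial_q\Phi\Big)\,dt.$$
This is justified, in integrated form, by approximating $(b_0,g,N)$ by regular functions in the linear problem.

We have $-h_th_r=\frac14(b^2-a^2)\le\frac14b_0^2$ at $t=0$. Since $q$ is bounded,
$$|\partial_q\Phi|\lesssim h^2+|h|^{2m+1}\lesssim h^2+\Phi.$$
Using $|q'|\lesssim r^{1-2m}$ and $\|h(\cdot,r)\|^2_{L^2_t}\le2r^2\sup_{[1,r]}I$, we obtain
$$I'(r)\le\frac14b_0(r)^2+Cr^{1-2m}\sup_{[1,r]}I.$$
By Gronwall's lemma, $I\lesssim\|b_0\|_{L^2}^2+\|g\|_{L^2}^2$. Hence $h$ is defined for all $r$ and belongs to $\Ws$.

\emph{Step 2. Smoothness.} Let $\mathsf f(v)=|v|^{2m}v$. The map $h\mapsto f(q+h)-f(q)$ sends $\Ws$ to $\Ns$, and its $j$-th differential is
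$$(k_1,\dots,k_j)\longmapsto r^{-m}\,\mathsf f^{(j)}\Big(\frac{q+h}{\sqrt r}\Big)\,k_1\,\frac{k_2}{\sqrt r}\cdots\frac{k_j}{\sqrt r}.$$
By \eqref{Wbounds}, it is smooth; it is a polynomial if $m$ is an integer. By \eqref{Volterra} and the implicit function theorem, $h$ is a smooth function of $(b_0,g)$. By \eqref{sidelin}, so is $\Theta$.

Finally, $q+h$ is a global solution of \eqref{eq} which tends to $q$ pointwise as $t\to\infty$. So $\Theta(b_0,g)\in\MM^+(q)$. The initial data determine the solution, hence $b_0$ and $g$. Thus $\Theta$ is injective.
\end{proof}

\subsection{A decay estimate for the linearized equation}

\begin{lemma}\label{L:Laplace}
There are $\eps_0,C>0$, depending only on $q$, with the following property. Assume that $\vec\phi\in C^0([0,\infty),\HH)$ has at most polynomial growth and that
$$\phi_{tt}+L\phi=W\phi,\qquad\int_1^\infty r\sup_{t\ge0}|W(t,r)|\,dr\le\eps_0.$$
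Then $\phi\in\Ws$ and $\|\phi_r(\cdot,1)\|_{L^2}+\|\phi\|_\Ws\le C\|\vec\phi(0)\|_\HH$.
\end{lemma}

\begin{proof}
\emph{Step 1. The resolvent.} For $\re\lambda\ge0$, consider the solutions $\zeta_1$, $\zeta_\infty$ of $(L+\lambda^2)\zeta=0$ such that $\zeta_1(1)=0$, $\zeta_1'(1)=1$, and $\zeta_\infty\sim e^{-\lambda(r-1)}$ at infinity. Since $\int rV<\infty$, the usual Volterra equations give
$$|\zeta_1(r)|\lesssim re^{\re\lambda(r-1)},\qquad|\zeta_\infty(r)|\lesssim e^{-\re\lambda(r-1)},$$
uniformly in $\lambda$. They also show that the Wronskian $J(\lambda)=\zeta_\infty(1)$ is continuous and tends to $1$ as $|\lambda|\to\infty$.

For $\lambda\in i\R\setminus\{0\}$, the solutions $\zeta_\infty$ and $\overline{\zeta_\infty}$ are independent, so $J(\lambda)\neq0$. By Lemma \ref{L:stat}, $J(0)\ne0$. Hence $|J|$ is bounded from below on a strip $0\le\re\lambda\le\sigma_0$. On this strip, the Green function satisfies
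\begin{equation}\label{Green}
\Big|\frac{\zeta_1(\min(r,\rho))\,\zeta_\infty(\max(r,\rho))}{J(\lambda)}\Big|\lesssim r.
\end{equation}

\emph{Step 2. Laplace transform.} For $\sigma\ge0$, let $[\phi]_\sigma=\sup_rr^{-1}\|e^{-\sigma t}\phi(\cdot,r)\|_{L^2_t}$. This is finite for $\sigma>0$. Let $\phi_L$ be the free wave with the same data as $\phi$. By \eqref{charA}, \eqref{sidelin} and \eqref{Wbounds}, $[\phi_L]_0\lesssim\|\vec\phi(0)\|_\HH$.

The function $v=\phi-\phi_L$ has zero data and solves $v_{tt}+Lv=N$, with $N=V\phi_L+W\phi$. For $\re\lambda=\sigma\in(0,\sigma_0]$, the Laplace transforms in time satisfy $(L+\lambda^2)\hat v=\hat N$ and $\hat v(1)=0$. Since $\hat v=O(\sqrt r)$ and $\zeta_1$ grows exponentially, $\hat v$ is obtained by integrating $\hat N$ against the Green function. By \eqref{Green}, Plancherel's theorem and Minkowski's inequality,
$$[v]_\sigma\lesssim\|e^{-\sigma t}N\|_\Ns\lesssim[\phi_L]_0+\eps_0[\phi]_\sigma,$$
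uniformly in $\sigma$. For small $\eps_0$ we absorb the last term and let $\sigma\to0$. This gives $[\phi]_0\lesssim\|\vec\phi(0)\|_\HH$, and therefore $\|(V+W)\phi\|_\Ns\lesssim\|\vec\phi(0)\|_\HH$. We conclude by \eqref{charA} at $r=1$ and \eqref{sidelin}.
\end{proof}

\subsection{Proof of Theorem \ref{T:chart}}
The map in the statement is $\Theta^{-1}$, up to the translation of its first component by $q'$. We must show that $\Theta$ is an embedding, with image $\MM^+(q)$ and codimension $\ind q$.

Observe that the difference of two solutions $\psi$, $\tilde\psi$ solves $\phi_{tt}+L\phi=W\phi$, with
$$W=\int_0^1f'\big(\psi+s(\tilde\psi-\psi)\big)\,ds-V.$$
If both solutions lie in a fixed ball of $\HH$, then $|W|\lesssim r^{-m}$. If moreover they stay in a small enough weak neighborhood of $(q,0)$ for $t\ge T$, then $W$ is uniformly small on a large interval in $r$. So Lemma \ref{L:Laplace} applies on $[T,\infty)$.

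\emph{Step 1. Surjectivity.} Let $d\in\MM^+(q)$ and $h=\psi-q$. Apply the observation with $\tilde\psi=q$. Since $|h|\lesssim\sqrt r$ on the remaining interval $[0,T]$, we get $h_r(\cdot,1)\in L^2(0,\infty)$ and $\|h(\cdot,r)\|_{L^2_t}\lesssim r$. Thus $f(q+h)-f(q)\in\Ns$, so $h$ belongs to $\Ws$ and solves \eqref{sideNL}. Hence $d$ is in the image of $\Theta$.

\emph{Step 2. Embedding.} Let $d_n\to d$ in $\MM^+(q)$, for the norm of $\HH$. Use Proposition \ref{P:noreturn} with $\KK=\{d_n\}_n\cup\{d\}$. It gives $T$ such that the observation applies to $\psi_n$ and $\psi$ for large $n$. On $[0,T]$, the flow and the trace are Lipschitz near $d$. Hence
$$\|\Theta^{-1}d_n-\Theta^{-1}d\|=O(\|d_n-d\|_\HH).$$
As this holds for every such sequence, $\Theta^{-1}$ is continuous, and at each point the differential $D\Theta$ is bounded from below. So $\Theta$ is an immersion between Hilbert spaces and a homeomorphism onto $\MM^+(q)$, that is, an embedding.

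\emph{Step 3. Codimension.} Among operators that are bounded from below, the codimension of the range is locally constant. The domain of $\Theta$ is connected, so it suffices to consider $D\Theta(0,0)$. Its range consists of the data of the solutions of $\phi_{tt}+L\phi=0$ that belong to $\Ws$.

Let $-e_j^2$, $0\le j<\ind q$, be the negative eigenvalues of $L$, with $e_j>0$. Let $Y_j$ be orthonormal eigenfunctions; they decay exponentially. The linear forms
$$\ell_j(\phi_0,\phi_1)=\int(\phi_1+e_j\phi_0)Y_j\,dr$$
are continuous on $\HH$ and independent, and $\ell_j(\vec\phi(t))=e^{e_jt}\ell_j(\vec\phi(0))$. If $\phi\in\Ws$, then $\vec\phi$ is bounded by \eqref{sidelin}, so all the $\ell_j$ vanish at $\vec\phi(0)$.

Conversely, assume that they vanish. Then the coefficients $\langle\phi(t),Y_j\rangle$ decay exponentially. The remainder $\phi_c=\phi-\sum_j\langle\phi,Y_j\rangle Y_j$ conserves
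$$\|\partial_t\phi_c\|_{L^2}^2+\int\big((\partial_r\phi_c)^2-V\phi_c^2\big)\,dr,$$
and the integral is nonnegative because $\phi_c$ is orthogonal to the $Y_j$. So $\partial_t\phi_c$ is bounded in $L^2$. It follows that $\int V\phi_c^2=O(t^2)$, and then that $\|\vec\phi(t)\|_\HH=O(t)$. By Lemma \ref{L:Laplace}, $\phi\in\Ws$. The range of $D\Theta(0,0)$ is thus $\bigcap_j\ker\ell_j$, which has codimension $\ind q$. \qed

\section{Heteroclinic orbits}\label{S:hetero}

This section is devoted to Theorem \ref{T:hetero}. We use the Borsuk--Ulam theorem in the following form: if $\omega$ is a bounded, symmetric, open neighborhood of $0$ in $\R^{k+1}$, then every odd continuous map $\partial\omega\to\R^k$ has a zero.

\begin{proposition}\label{P:hetero}
Let $k\ge0$ and $q\in\QQ$ with $q\prec q_k$. There is a sequence $d_n\in\MM^+(q)\cap\GG^-$ such that $d_n\to(q_k,0)$ in $\HH$ and, for each $n$, $\theta_td_n\to(q_k,0)$ in $\HH$ as $t\to-\infty$.
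\end{proposition}

\begin{proof}
\emph{Step 1. A compact invariant set.} Let $I_0,\dots,I_k$ be the nodal intervals of $q_k$, and let
$$\Sigma=\Big\{\Big(\sum_{i=0}^kc_i\mathbf 1_{I_i}q_k,\,0\Big):\ c\in\R^{k+1}\Big\}.$$
On $\Sigma$, an integration by parts gives
$$E=\sum_{i=0}^k\Big(\frac{c_i^2}2-\frac{|c_i|^{2m+2}}{2m+2}\Big)\int_{I_i}q_k'^2\ \le\ E(q_k).$$
This is negative for large $|c|$. By Lemma \ref{L:virial}(b) and Theorem \ref{T:bound}, $\KK=\Sigma\cap\GG^+$ is compact.

Let $\YY$ and $\At$ be associated with $\KK$ as in Subsection \ref{SS:limit}. They are symmetric, they contain $0$ and $(q_k,0)$, and $\EE\le E\le E(q_k)$ on them. In Steps 1 to 3, closures are taken in $\YY$. By Proposition \ref{P:noreturn}, $\YY\cap\Sc^+$ is open in $\YY$. Define the compact symmetric set
$$\BB=\overline{\At\cap\Sc^+}\setminus\Sc^+\subset\At.$$

\emph{Step 2. Every odd continuous map $\Psi:\YY\to\R^k$ has a zero in $\BB$.} The set
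$$\UU=\big\{d\in\YY\cap\Sc^+:\ \dist(d,\At\cap\Sc^+)<\dist(d,\At\setminus\Sc^+)\big\}$$
is symmetric, open in $\YY$, and contains $\At\cap\Sc^+$. A point $d\in\At\cap\partial\UU$ is therefore not in $\Sc^+$, and so satisfies $\dist(d,\At\cap\Sc^+)=0$. Thus $\At\cap\partial\UU\subset\BB$.

For $T>0$, let $\omega_T=\{d\in\KK:\theta_Td\in\UU\}$. This set is relatively open in $\KK$. It is contained in $\Sigma\cap\Sc^+$, which is a subset of $\KK$ and is open in $\Sigma$ by Theorem \ref{T:chart}. So $\omega_T$ is a bounded, symmetric, open neighborhood of $0$ in $\Sigma$. Its boundary lies in $\KK$ and is mapped by $\theta_T$ into $\partial\UU$.

By the Borsuk--Ulam theorem, there is $d_T\in\partial\omega_T$ with $\Psi(\theta_Td_T)=0$. A limit point of $\theta_Td_T$ as $T\to\infty$ is a zero of $\Psi$ in $\At\cap\partial\UU$.

\emph{Step 3. We have $(q_k,0)\in\overline{\At\cap\MM^+(q)}$.} Call $A\subset\YY$ \emph{one-sided} if $\overline A\cap(-A)=\emptyset$. For such a set, the odd function $\dist(\cdot,-A)-\dist(\cdot,A)$ has no zero on $A\cup(-A)$. By Step 2,
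\begin{equation}\label{cover}
\BB\text{ cannot be covered by }k\text{ one-sided sets and their opposites.}
\end{equation}
Let $B_j=\BB\cap\MM_j^+$. The sets $\pm B_0,\dots,\pm B_k$ cover $\BB$. Each $B_j$ is one-sided, by Proposition \ref{P:noreturn}.

Along the orbit of a point of $B_k$, $\EE$ is identically equal to $E(q_k)$. By Lemma \ref{L:rigid}, $B_k\subset\{(q_k,0)\}$. By \eqref{cover}, $B_k$ is not empty. Thus $(q_k,0)\in\BB$, which is the claim for $q=0$.

Now let $q=\iota q_j$ with $j<k$ and $\iota=\pm1$. Suppose that $(q_k,0)\notin\overline{\iota B_j}$. Then also $(-q_k,0)\notin\overline{-\iota B_j}$, and so
$$A=(-\iota B_j)\cup\{(q_k,0)\}$$
is one-sided. The $k$ sets $A$ and $B_i$, $i\notin\{j,k\}$, together with their opposites, cover $\BB$. This contradicts \eqref{cover}.

\emph{Step 4. Negative times.} Let $d_n\in\At\cap\MM^+(q)$ with $d_n\wto(q_k,0)$. Since $\int F$ is weakly continuous, weak convergence to $(q_k,0)$ with energy at most $E(q_k)$ implies strong convergence. Hence $d_n\to(q_k,0)$ in $\HH$.

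By Lemma \ref{L:compact}, $d_n\in\GG^-$, so that $d_n\in\MM^-(p_n)$ for some $p_n\in\QQ$. Proposition \ref{P:noreturn}, with time reversed, gives $p_n\preceq q_k$ for large $n$. On the other hand, the orbit of $d_n$ stays in $\At$, where $\EE$ is continuous. Thus
$$E(p_n)=\lim_{t\to-\infty}\EE(\theta_td_n)\ge\EE(d_n)\longrightarrow E(q_k).$$
So $p_n=q_k$ for large $n$. As above, the weak convergence of $\theta_td_n$ to $(q_k,0)$ as $t\to-\infty$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hetero}]
Existence follows from Proposition \ref{P:hetero} and the symmetry $\psi\mapsto-\psi$. Conversely, consider a solution that converges strongly to $(p,0)$ as $t\to-\infty$ and scatters to $q\neq p$ in the future. Writing \eqref{charA} from an initial time that tends to $-\infty$, we see that it is outgoing. It is not stationary, so $G\ne0$ by Lemma \ref{L:rigid}. By Proposition \ref{P:resolution}, $E(p)=E(q)+\frac14\|G\|_{L^2}^2>E(q)$.
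\end{proof}

\section{Instability and behaviour in both time directions}\label{S:instab}

We first carry the instability of $(q_k,0)$ over to every point of $\MM_k^+$, which gives Theorem \ref{T:closure}. We then separate the past from the future and prove Theorem \ref{T:two}.

\subsection{Closure of the strata}

\begin{lemma}[Superposition]\label{L:super}
Let $p,q\in\QQ$. If $(q,0)\in\overline{\MM^+(p)}$, then $\MM^+(q)\subset\overline{\MM^+(p)}$.
\end{lemma}

\begin{proof}
Let $d\in\MM^+(q)$, and let $d_n\in\MM^+(p)$ with $d_n\to(q,0)$ in $\HH$. By Section \ref{S:chart}, $h=\psi-q\in\Ws$. The functions $k_n=\psi_n-q$ tend to $0$ pointwise, and $|k_n|\lesssim\sqrt r$ uniformly by Theorem \ref{T:bound}. The sum $\Psi_n=q+h+k_n$ solves
$$(\partial_t^2-\partial_r^2)\Psi_n=f(\Psi_n)-R_n,$$
where
$$R_n=f(q+h+k_n)-f(q+h)-f(q+k_n)+f(q).$$
We have $|R_n|\lesssim r^{-m-\frac12}|h|\,|k_n|\lesssim r^{-m}|h|$, and $r^{-m}h\in\Ns$. By dominated convergence, $\|R_n\|_\Ns\to0$.

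We solve the Volterra equation
$$\phi_n=\Ss\big(0,0,f(\Psi_n+\phi_n)-f(\Psi_n)+R_n\big).$$
As long as the $\Ws$ norm of $\phi_n$ on $[1,r]$ is at most $1$, \eqref{point} and \eqref{Volterra} bound it by $C\|R_n\|_\Ns$, with $C$ independent of $n$ and $r$. So for large $n$ the solution exists for all $r$ and, by \eqref{sidelin},
$$\|\phi_n\|_\Ws+\|\vec\phi_n(0)\|_\HH\lesssim\|R_n\|_\Ns.$$
Now $\Psi_n+\phi_n=\psi_n+h+\phi_n$ is a global solution of \eqref{eq}. By \eqref{Wbounds}, it tends to $p$ pointwise as $t\to\infty$. Its data, $d+d_n-(q,0)+\vec\phi_n(0)$, thus belong to $\MM^+(p)$, and they tend to $d$.
\end{proof}

\begin{lemma}\label{L:blowup}
If $d\in\MM_k^+$ and $\eps>0$, then $d+(0,\eps e^{-r})\in\FF^+$.
\end{lemma}

\begin{proof}
Write $q=q_k$. Suppose that the perturbed solution $\tilde\psi$ is global, and let $p$ be its final state. The difference $\phi=\tilde\psi-\psi$ solves $\phi_{tt}-\phi_{rr}=U\phi$ with $U\ge0$. The fundamental solution on the half-line, $\frac12\mathbf 1_{\{1+|r-1-t|\le\rho\le r+t\}}$, is nonnegative. So $\phi\ge0$ by iteration, and $a=\phi_t+\phi_r>0$ by \eqref{charA}. In particular, $p\ge q$.

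Let $r_*\ge1$ be the largest zero of $q$. On $(r_*,\infty)$ we have $p\ge q>0$ and
$$(pq'-qp')'=r^{-2m}pq\,(p^{2m}-q^{2m})\ge0.$$
The Wronskian $pq'-qp'$ is nonnegative at $r_*$ and vanishes at infinity. Hence $p=q$.

It follows that $U\to V$ locally uniformly as $t\to\infty$. For $\delta>0$, the potential $V_\delta=\max(V-\delta,0)$ has compact support, so $U\ge V_\delta$ for large $t$. If $\delta$ is small, $-\partial_r^2-V_\delta$ has a negative first eigenvalue $-\mu^2$, $\mu>0$, with an eigenfunction $Y>0$. The function $e^{-\mu r}(Y'+\mu Y)$ has derivative $-e^{-\mu r}V_\delta Y\le0$ and vanishes at infinity. So $Y'+\mu Y\ge0$, and
$$J(t):=\int(\phi_t+\mu\phi)Y\,dr=\int\big(aY+\phi\,(Y'+\mu Y)\big)\,dr>0.$$
For large $t$, $J'=\mu J+\int(U-V_\delta)\phi Y\ge\mu J$. Thus $J$ is unbounded, which contradicts Theorem \ref{T:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:closure}]
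Let $q\in\QQ$. Since $\GG^+$ is closed, the inclusion $\subset$ follows from Proposition \ref{P:noreturn}. The inclusion $\supset$ follows from Proposition \ref{P:hetero}, Lemma \ref{L:super} and the symmetry $\psi\mapsto-\psi$.

For $q=\infty$, the claim is that $\overline{\FF^+}=\HH\setminus\Sc^+$. This holds by Lemma \ref{L:blowup}, the same symmetry, and the openness of $\Sc^+$.
\end{proof}

\subsection{Independence of the past and the future}
Let $\Gamma=\{(t,r):|t|\le r-1\}$, and let $\Bs$ be the Banach space of continuous functions on $\Gamma$ with $\sup|\psi|/\sqrt r<\infty$. Let $\OO$ be the set of $d\in\HH$ for which the Cauchy problem on $\Gamma$ has a solution in $\Bs$. By Theorem \ref{T:bound}, $\GG^+\cap\GG^-\subset\OO$. The next proposition is proved in Appendix \ref{A:Goursat}.

\begin{proposition}\label{P:Goursat}
The set $\OO$ is open, and the map
$$\Xi:d\longmapsto(w^-,w^+),\qquad w^\pm(r)=\psi(\pm(r-1),r),$$
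is a smooth diffeomorphism from $\OO$ onto $X\times X$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:two}]
\emph{Step 1. Product structure.} Let $d\in\GG^+$ and $\tilde d\in\OO$ be such that the two solutions agree on the line $t=r-1$. Consider the function equal to $\tilde\psi$ for $0\le t\le r-1$ and to $\psi$ for $t\ge r-1$. It is continuous and the interface is characteristic, so it is a weak solution of \eqref{eq}. It is $O(\sqrt r)$, so its nonlinearity is bounded in $L^2_r$. Hence it is the finite energy solution with data $\tilde d$. Thus $\tilde d\in\GG^+$, and the two solutions agree for $t\ge r-1$.

The final state in the future of a point of $\OO$ therefore depends only on $w^+$. Taking time reversal into account, there is a partition $X=\bigcup_{q\in\hQ}X(q)$ such that
\begin{equation}\label{product}
\Xi(\OO\cap\MM^+(q))=X\times X(q),\qquad\Xi(\OO\cap\MM^-(p))=X(p)\times X.
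\end{equation}
By Theorems \ref{T:chart} and \ref{T:bound}, $X\times X(q)$ is a smooth submanifold of codimension $\ind q$. It is transverse to $\{0\}\times X$, so the same is true of $X(q)$ in $X$. Since $\OO$ is open, Theorem \ref{T:closure} gives
\begin{equation}\label{closureX}
\overline{X(q)}=\bigcup_{\tilde q\succeq q}X(\tilde q).
\end{equation}
For $q\in\QQ$ we have $q\in X(q)$. By \eqref{closureX}, $X(\infty)$ is not empty either.

\emph{Step 2. Intersections.} The set $\MM(p,q)$ contains $\Xi^{-1}(X(p)\times X(q))$, so it is not empty. If $p$ or $q$ is $\infty$, one of the two manifolds is open and transversality is trivial. Otherwise $\MM(p,q)\subset\OO$, and transversality follows from \eqref{product}.

The inclusion $\subset$ in \eqref{closure2} follows from Theorem \ref{T:closure}. Conversely, let $d\in\MM(\tilde p,\tilde q)$, with $\tilde p\succeq p$ and $\tilde q\succeq q$. If $\tilde p=\infty$, then $p=\infty$; since $\FF^-$ is open, Theorem \ref{T:closure} gives $d\in\overline{\MM(p,q)}$. The case $\tilde q=\infty$ is symmetric. In the remaining case $d\in\OO$, and we use \eqref{product} and \eqref{closureX}.

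\emph{Step 3. The chart.} Let $q\in\QQ$. For $w\in X(q)$, let $g$ be the second component of $\Theta^{-1}\Xi^{-1}(0,w)$. The map $w\mapsto g$ is smooth. By Step 1, $g+q'(1)$ is the trace $\psi_r(\cdot,1)$, on $t>0$, of every solution with data in $\OO$ and $w^+=w$.

In the other direction, let $g\in L^2(0,\infty)$, let $h$ solve \eqref{sideNL} with data $(0,g)$, and let $w$ be the restriction of $q+h$ to the line $t=r-1$. By \eqref{side},
$$w'(r)=q'(r)+g(2r-2)-\int_1^r\big(f(q+h)-f(q)\big)(2r-1-\rho,\rho)\,d\rho.$$
So $w\in X$ depends smoothly on $g$, and $w\in X(q)$ by Step 1.

By \eqref{side}, the restriction of a solution of \eqref{sideNL} to $\{t\ge r-1\}$ depends only on $g$, and not on $b_0$. By Step 1, it is also determined by $w$. The two maps are therefore inverse to each other, and $X(q)$ is diffeomorphic to $L^2(0,\infty)$. Apply this to both factors of $\Xi(\MM(p,q))=X(p)\times X(q)$.
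\end{proof}

\appendix

\section{The Goursat problem}\label{A:Goursat}

In this appendix we prove Proposition \ref{P:Goursat}.

\emph{Step 1. Local theory.} On $\Gamma$, use the coordinates $\xi=\frac{r-1+t}2\ge0$ and $\eta=\frac{r-1-t}2\ge0$, in which \eqref{eq} reads $\psi_{\xi\eta}=-f(\psi)$. The Cauchy problem and the Goursat problem are, respectively,
\begin{equation}\label{two}
\psi=\psi_L+K_1f(\psi),\qquad\psi=w^+(1+\xi)+w^-(1+\eta)+K_2f(\psi).
\end{equation}
Here $\psi_L$ is the free wave with data $d$, $K_1N$ is half the integral of $N$ over the characteristic triangle with base on $t=0$, and $K_2N=-\int_0^\xi\int_0^\eta N$. The free terms are bounded linear functions of $d\in\HH$ and of $(w^-,w^+)\in X\times X$, with values in $\Bs$.

The map $f:\Bs\to r^{\frac12-m}L^\infty(\Gamma)$ is smooth. If $|N|\le r^{\frac12-m}$, then $K_iN$ is locally Lipschitz, uniformly in $N$, and
$$|K_iN(t,r)|\lesssim\int_1^{2r}\rho^{\frac32-m}\,d\rho=o(\sqrt r).$$
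So for $\psi\in\Bs$ the operator $\phi\mapsto K_i(f'(\psi)\phi)$ is compact on $\Bs$. By Gronwall's lemma, $1$ is not an eigenvalue of it, and the solutions of \eqref{two} are unique. We apply the Fredholm alternative and the implicit function theorem. For each of the two problems, the data having a solution in $\Bs$ form an open set, on which the solution is a smooth function of the data.

For a solution $\psi\in\Bs$, \eqref{charA} gives
$$(w^+)'(r)=a(0,2r-1)+\int_r^{2r-1}f(\psi)(2r-1-\rho,\rho)\,d\rho,$$
and there is a similar relation between $(w^-)'$ and $b(0)$. The integral is $O(r^{\frac32-m})$ and defines a smooth map from $\Bs$ to $L^2$. Hence $d\in\HH$ if and only if $(w^-,w^+)\in X\times X$, and each is a smooth function of the other. Thus $\Xi$ is a diffeomorphism from the open set $\OO$ onto the set of Goursat data that have a solution in $\Bs$.

\emph{Step 2. Global existence.} Let $(w^-,w^+)\in X\times X$. The Goursat problem is a Volterra equation in $r$, whose solution continues as long as it is bounded. Let
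$$I(r)=\int_{1-r}^{r-1}\Big(\frac12\psi_t^2+\frac12\psi_r^2+F(\psi)\Big)\,dt.$$
Multiplying the equation by $\psi_r$, as in the proof of Proposition \ref{P:side}, we find
$$I'(r)=\sum_\pm\Big(\frac12(w^\pm)'(r)^2+F(w^\pm(r))\Big)-\frac{2m}r\int_{1-r}^{r-1}F(\psi)\,dt.$$
The sum is integrable on $(1,\infty)$ and the last term is nonpositive, so $I$ is bounded. Therefore
$$|\psi(t,r)|\le|w^+(r)|+2\sqrt{rI(r)}\lesssim\sqrt r.$$
The solution exists on all of $\Gamma$ and belongs to $\Bs$. Hence $\Xi$ is onto. \qed

\end{document}
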